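\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title[Measuring Diffusion under Unobserved Homophily]{Measuring Diffusion under Unobserved Homophily: A Sharp Threshold in the Degree of the Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines when the diffusion of a binary outcome can be measured from two snapshots of one network, if the traits that drive both friendship and adoption are not observed. Given the traits, the links among $n$ people are independent and have probabilities at most $L/n$. Link probabilities, adoption propensities and response rules are person-specific and have no parametric form. The paper shows that the effect of an additional initial adopter on her neighbors can be estimated consistently, uniformly over this class, if and only if $L=o(\log^2 n)$. An explicit weighted count of self-avoiding paths among the initial adopters has an error of order at most $\sqrt L/\log n$. From the threshold up to polynomial degrees, this order is the minimax rate. In that range no test can tell a linear threshold diffusion of this size from the complete absence of diffusion, even when the network follows a logistic latent space model. Thus, when the traits are unrestricted, a denser network makes diffusion harder to measure.
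\end{abstract}

\maketitle

\section{Introduction}

When linked people adopt a product or a practice one after another, it may have spread along the links. It may also be that the traits which make people adopt make them befriend one another. Separating the two explanations in observational data is a central difficulty in the study of diffusion (Manski, 1993; Aral, Muchnik and Sundararajan, 2009). He and Song (2018) define a causal measure, the \textit{Average Diffusion at the Margin (ADM)}, and estimate it from two snapshots of one network. They require observed covariates that account for the initial adoptions. When such covariates are omitted, their estimator picks up what they call spurious diffusion. This paper asks what can be learned when the relevant traits are not observed at all.

The literature offers two answers. Shalizi and Thomas (2011) show that contagion and latent homophily are confounded in general. On the other hand, the network itself is informative about the traits. If it is dense enough and has a simple enough structure, the traits can be recovered and controlled for (McFowland and Shalizi, 2023). These results suggest that more links make the problem easier. They do not locate the boundary between the possible and the impossible for a researcher who is unwilling to restrict the traits.

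This paper finds that boundary for networks whose links are independent given the traits. Suppose that no link has probability above $L/n$, so that expected degrees are at most $L$. Theorem \ref{thm:main} shows that diffusion to neighbors can be estimated consistently, uniformly over all such models, if and only if
\[
L=o(\log^2 n).
\]
We describe four features of this result.

First, the positive half needs no covariate, instrument, rank condition or completeness condition. Each person has her own unknown propensity to adopt, her own response rule and her own link probabilities. We do not estimate any of these. The estimator uses the links \textit{among the initial adopters}. These links cannot affect anyone's later behavior, but they are drawn from the same probabilities as the links that can.

Second, the negative half uses only familiar models: a logistic latent space network, a logit for initial adoption, and a probit linear threshold rule. One population has no influence of any kind. The other has an ADM of order $\sqrt L/\log n$. For $L\ge\log^2 n$, the total variation distance between their data tends to zero. At polynomial degrees, a latent space of fixed dimension already suffices to imitate diffusion.

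Third, the threshold has a simple interpretation. If a person has $L$ neighbors who together have an influence of order one, then a spurious correlation of order $1/L$ per link imitates diffusion. The two halves of the theorem show that the data resolve this correlation down to $1/(\sqrt L\log n)$ and no further. The two orders cross at $L=\log^2 n$.

Fourth, the result has limits. The network is observed and has little clustering, and people respond to their neighbors' actions but not to their neighbors' hidden traits. When several rounds of diffusion separate the snapshots, the positive half covers the effect on neighbors, which bounds the ADM from below under nonnegative spillovers. The estimator is built to attain the information bound. We do not claim that it runs in polynomial time, and we report no simulations.
\medskip

\noindent\textbf{Related Literature}\smallskip

The ADM is closely related to the average indirect effect of Hu, Li and Wager (2022), which is defined for randomized experiments. For observational data, the closest work is McFowland and Shalizi (2023). They prove consistency in linear outcome models when the latent locations of a block model or a latent space model can be recovered. Auerbach (2022) and Johnsson and Moon (2021) develop control functions for dense networks, and Hayes and Levin (2026) study peer effects in low-rank networks. Our impossibility result does not contradict this work, because it allows latent dimensions that are too weak to be recovered. It shows that some restriction of that kind is indispensable above degree $\log^2 n$.

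A second approach uses auxiliary variables. Jochmans (2023) builds instruments for a linear-in-means model from links that do not involve the focal person, under a relevance condition and with many networks. Egami and Tchetgen Tchetgen (2024) identify peer effects from negative controls, assuming a bridge function and completeness. Our paths act as negative controls, but their relevance follows from the symmetry of the link probabilities. A third approach gives bounds (Ver Steeg and Galstyan, 2013; Clark, 2026). We know of no earlier work that gives the largest degree at which contagion can be separated from unrestricted homophily.

Our tools have several sources. Counts of self-avoiding paths come from community detection (Massouli\'e, 2014; Hopkins and Steurer, 2017; Mossel, Neeman and Sly, 2018). Kong and Valiant (2018) combine unbiased estimates of matrix powers with a polynomial approximation of an inverse. Lower bounds by moment matching go back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Two steps appear to be new. One is a variance bound for an oscillating series of path counts (Lemma \ref{lem:saw}). The other is a prior under which the traits are exactly Gaussian given the network and the initial adoptions (Lemma \ref{lem:prior}).

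Section 2 sets up the model and states the threshold. Section 3 presents the estimator, and Section 4 the impossibility result. Section 5 concludes. All proofs are in the Supplemental Note.

\section{Measuring Diffusion under Unobserved Homophily}

\subsection{A Diffusion Model with Unobserved Traits}

There are $n$ people, linked by an undirected network with adjacency matrix $G$ and degrees $\deg_i$. Each person can switch once, irreversibly, from state 0 to state 1. Let $A_{i,t}$ indicate that $i$ switches at date $t$. We write $Z_i=A_{i,0}$ and call the members of $S=\{i:Z_i=1\}$ the \textit{initial switchers}. A person who has not switched before date $t\ge1$ follows the rule
\begin{equation}\label{eq:rule}
A_{i,t}=\rho_{i,t}\big(U_i,\deg_i,k_{i,0},\dots,k_{i,t-1}\big),\qquad k_{i,s}=\sum_j G_{ij}A_{j,s}.
\end{equation}
Here $U_i$ collects her private shocks, and $\rho_{i,t}$ is an arbitrary $\{0,1\}$-valued map that may differ across people and dates. Threshold rules in the number or the share of adopting neighbors are special cases, and so are cascade rules with a receiver-specific transmission probability.

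We condition throughout on everybody's traits and on all common shocks. They may have any dimension and any joint distribution. Given them, define
\[
p_{ij}=\E[G_{ij}],\qquad P=(p_{ij}),\qquad g_i=\E[Z_i].
\]

\begin{assumption}\label{as:ind}
The links $G_{ij}$, $i<j$, and the pairs $(Z_i,U_i)$, $i\le n$, are mutually independent.
\end{assumption}

\begin{assumption}\label{as:deg}
(i) $p_{ij}\le L/n$ for all $i,j$. \quad (ii) $n^{-1}\sum_i 1/g_i\le M$.
\end{assumption}

Assumption \ref{as:ind} says that the traits account for all dependence. It places no restriction on how $P$, the propensities $g_i$ and the rules are related, so it allows homophily of any form. It excludes shocks that are specific to a realized link, and it excludes initial switches that depend on realized links. Assumption \ref{as:deg}(ii) is a weak overlap condition. It holds if $g_i\ge1/M$ for all $i$, and it also covers logit propensities with Gaussian traits.

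We fix $M\ge4$ and a date $t_1\ge1$, and let $L\ge 1$ depend on $n$. Let $\mathcal M_n(L)$ be the class of all models that satisfy (\ref{eq:rule}) and Assumptions \ref{as:ind} and \ref{as:deg}.

The rule (\ref{eq:rule}) does not let a person respond to the hidden traits of her neighbors. Some such restriction is necessary. Let $G$ be an Erd\H os--R\'enyi graph, and give each person a trait $s_j$ such that $(Z_j,s_j)$ is uniform on $\{(0,0),(1,0),(1,1)\}$. This law is unchanged when $s_j$ is replaced by $Z_j-s_j$. A population that responds to $\sum_jG_{ij}s_j$ and one that responds in the same way to $\sum_jG_{ij}(Z_j-s_j)$ therefore generate the same data. Only the second has diffusion.

\subsection{Average Diffusion at the Margin}

The researcher observes $G$, the initial states $Z=(Z_i)$, and the states $Y_i=\sum_{t\le t_1}A_{i,t}$ at date $t_1$. She knows the bound $L$, but not $P$, the propensities or the rules.

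Let $Y^*_{ij}$ be the state of $i$ at date $t_1$ when $Z_j$ is set to one and all else is unchanged. Define
\[
\mathsf{ADM}=\frac1n\sum_{i\ne j}\E\big[Y^*_{ij}-Y_i\big],
\qquad
\mathsf C=\frac1n\sum_{i\ne j}\E\big[G_{ij}(Y^*_{ij}-Y_i)\big].
\]
The first quantity is the expected number of other people who switch because a randomly chosen person is made an initial switcher. The second counts only her neighbors.\footnote{He and Song (2018) compare setting $Z_j$ to one with setting it to zero. We compare setting it to one with leaving it alone, so people who are already initial switchers contribute nothing. They also condition on the network. By Lemma \ref{lem:local}, this changes $\mathsf C$ by a term of order at most $n^{-1/2}$ times a power of $L$.}

For $j\in S$, define
\[
b_j=\sum_{i\notin S}G_{ij}Y_i,\qquad w_j=\sum_{i\notin S}G_{ij},\qquad \phi_j=\frac{1-g_j}{g_j}.
\]
We regard $b$, $w$ and $\phi$ as vectors indexed by $S$. Also let $B=\sum_{i,j\notin S}G_{ij}Y_i$.

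\begin{lemma}\label{lem:id}
For every model in $\mathcal M_n(L)$, the following hold.

(i) If $t_1=1$, then $\mathsf{ADM}=\mathsf C$. If $Y_{ij}^*\ge Y_i$ for all $i\ne j$, then $\mathsf{ADM}\ge\mathsf C$.

(ii) $\mathsf C=n^{-1}\E[\phi'b-B]$.
\end{lemma}

\subsection{Spurious Diffusion and the Threshold}

Lemma \ref{lem:id}(ii) is an inverse probability weighting formula. It is infeasible, because $\phi$ is unknown and we see one draw of $Z_j$ for each $g_j$. Replacing $\phi$ by a constant can produce spurious diffusion of order $L$. The best that can be done is measured by the minimax risk
\[
\mathcal R_n(L)=\inf_{\tilde{\mathsf C}}\ \sup_{\mathcal M_n(L)}\E\big|\tilde{\mathsf C}-\mathsf C\big|,
\]
where the infimum is over all functions of $(G,Z,Y)$. The following theorem is our main result.

\begin{theorem}\label{thm:main}
(i) $\mathcal R_n(L_n)\to0$ if and only if $L_n/\log^2 n\to0$.

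(ii) There are positive constants $c$, $C$ and $\delta_0$, depending only on $M$ and $t_1$, such that for all large $n$ and all $L$ with $\log^2n\le L\le n^{\delta_0}$,
\[
c\,\frac{\sqrt L}{\log n}\le\mathcal R_n(L)\le C\,\frac{\sqrt L}{\log n}.
\]
\end{theorem}

When $t_1=1$, this is a statement about the ADM itself. The lower bounds apply to the ADM for every $t_1$.

\section{Inference on Diffusion below the Threshold}

\subsection{Estimation}

For $u,v\in S$, let $G^{(k)}_{uv}$ be the number of self-avoiding paths from $u$ to $v$ that have $k$ links and stay in $S$. With $\tau=\log n/(4\sqrt L)$, define
\begin{equation}\label{eq:est}
\hat{\mathsf C}=\frac{\hat\Psi-B}{n},\qquad
\hat\Psi=\sum_{k\ge1}\frac{(-1)^{k+1}\tau^{2k}}{(2k+1)!}\;b'G^{(2k-1)}w .
\end{equation}
The sum is finite, since a self-avoiding path has fewer than $n$ links.

To see the idea, let $P_S$ be the restriction of $P$ to $S$. Reweighting the initial switchers by $\phi$ makes them resemble everybody else. Hence $w$ equals $P_S\phi$ up to noise, and the unknown term $\phi'b$ is formally $b'P_S^{-1}w$. The matrix $P_S$ may be singular or badly conditioned, so we replace $1/\lambda$ by
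\[
\psi(\lambda)=\frac{1-\sinc(\tau\lambda)}{\lambda},\qquad \sinc x=\frac{\sin x}{x}.
\]
The statistic $\hat\Psi$ is the power series of $b'\psi(P_S)w$, with each power of $P_S$ replaced by a path count.

Small eigenvalues of $P_S$ cannot be inverted, but they also cause little confounding. Indeed, $b$ is generated by the same symmetric link probabilities, so up to noise it has the form $P_S\eta$, with $0\le\eta_j\le\phi_j$. The error from using $\psi$ is then
\[
\eta'P_S\sinc(\tau P_S)\phi=\tau^{-1}\eta'\sin(\tau P_S)\phi ,
\]
which is at most $\|\phi\|^2/\tau$ in absolute value, whatever $P$ is. This is why no completeness condition is needed.

\subsection{The Error Bound}

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $M$ and $t_1$, such that for all large $n$ and $1\le L\le n^{1/4}$,
\[
\sup_{\mathcal M_n(L)}\E\big|\hat{\mathsf C}-\mathsf C\big|\le\frac{4M\sqrt L}{\log n}+\frac{C(L\log n)^C}{n^{1/8}}.
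\]
\end{theorem}

The main difficulty is the variance. The terms in (\ref{eq:est}) can be as large as $e^{c\tau L}$, and bounding them one at a time would give consistency only for $L=o(\log n)$. Lemma \ref{lem:saw} shows that their fluctuations cancel, so that the variance grows only like $e^{3\tau\sqrt L}$. This allows $\tau$ to be of order $\log n/\sqrt L$.

Theorem \ref{thm:upper} and Markov's inequality give a confidence interval. If $L\le n^{\delta_0}$, then
\[
\hat{\mathsf C}\pm \frac{4M\sqrt L}{\alpha\log n}
\]
covers $\mathsf C$ with probability at least $1-\alpha-o(1)$, uniformly over $\mathcal M_n(L)$. Under nonnegative spillovers, its lower end is a lower confidence bound for the ADM. Below the threshold the interval shrinks to a point, so it also gives a consistent test of no diffusion against $\mathsf C\ge\epsilon$, for any fixed $\epsilon>0$.

\section{Spurious Diffusion above the Threshold}

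We now show that no procedure does better. Give each person a trait $\xi_i\in\mathbf R^K$, and let
\begin{equation}\label{eq:latent}
\operatorname{logit}p_{ij}=\log\frac{L}{3n}+\xi_i'\Lambda\xi_j,\qquad \operatorname{logit}g_i=2\gamma'\xi_i ,
\end{equation}
where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_K)$. The network follows the latent eigenmodel of Hoff (2008), with a logistic link. Write $z_i=2Z_i-1$. A person outside $S$ switches at date 1 if $V_i>0$, and never switches otherwise. We compare two specifications:
\begin{align}
\text{Model 0:}\quad V_i&=\zeta+a'\xi_i+\varepsilon_i,\label{eq:m0}\\
\text{Model 1:}\quad V_i&=\zeta-a'\xi_i+2\theta\sum_jG_{ij}z_j+\varepsilon_i.\label{eq:m1}
\end{align}
The $\varepsilon_i$ are independent standard normal shocks, $\zeta$ is a common intercept, and $\theta>0$. In Model 0 nobody influences anybody. Model 1 is a linear threshold model with nonnegative spillovers. In both, $\mathsf{ADM}=\mathsf C$ for every $t_1$.

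\begin{theorem}\label{thm:lower}
Suppose that $\log n\le L\le\sqrt n$. For all large $n$, there are priors $\Pi_0$ and $\Pi_1$ on $\mathcal M_n(L)$, supported on Model 0 and Model 1 respectively with $K\le4\log n$, that have the following properties.

(i) Under both priors, $L/(20n)\le p_{ij}\le L/n$ for all $i\ne j$.

(ii) Under $\Pi_0$, $\mathsf{ADM}=0$. Under $\Pi_1$, for an absolute constant $c>0$,
\[
\mathsf{ADM}\ge c\min\Big\{\frac{\sqrt L}{\log n},\frac{L}{\log^2n}\Big\}.
\]

(iii) The total variation distance between the laws of $(G,Z,Y)$ under the two priors tends to zero.
\end{theorem}

By (iii), a test that has level $\alpha$ over the models without diffusion has average power at most $\alpha+o(1)$ against $\Pi_1$. By (i), the failure occurs in networks in which everybody has an expected degree of order $L$.

The construction works as follows. We choose the prior so that, given $G$ and $Z$, the vector $(a'\xi_i)_{i\le n}$ is exactly Gaussian, with mean
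\[
\sum_{k\ge0}\Big(\sum_l a_l\gamma_l\lambda_l^k\Big)\tilde G^kz,\qquad \tilde G=G-\frac{L}{3n}\one\one'.
\]
The series converges geometrically if the $\lambda_l$ are small multiples of $1/\sqrt L$. We then choose $(a,\gamma,\Lambda)$ so that, among the first $2\log n$ or so coefficients, only the one with $k=1$ is nonzero. The traits then predict a person's behavior exactly as her neighbors' initial states would. Bernstein's inequality for polynomials shows that the surviving coefficient can be of order $1/(\sqrt L\log n)$.

At somewhat larger degrees, the impossibility survives further restrictions.

\begin{proposition}\label{prop:var}
Suppose that $L\le\sqrt n$. In each of the following cases, there are priors that satisfy (i) and (iii) of Theorem \ref{thm:lower}, with $\mathsf{ADM}=0$ under $\Pi_0$ and $\mathsf{ADM}$ bounded away from zero under $\Pi_1$.

(a) $L=n^\epsilon$ for a fixed $\epsilon>0$, and the traits have the fixed dimension $\lceil2/\epsilon\rceil+2$.

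(b) $L\ge\log^3n$, and all $g_i$ are bounded away from zero and one.

(c) $L\ge\log^4n$, and every trait is assortative, that is, $\lambda_l\ge0$ for all $l$.
\end{proposition}

\section{Conclusion}

This paper has located the point at which contagion and unobserved homophily become inseparable in networks with conditionally independent links. Below degree $\log^2n$, two snapshots suffice to measure diffusion to neighbors, with no information on the traits. At and above that degree, no method can do so uniformly. A causal claim about a denser network must therefore rest on an experiment, on auxiliary variables, or on a restriction on the traits. Bounding their dimension is not by itself enough.

Several questions remain open. We have not matched the upper and lower rates below the threshold. We have not found the exact threshold under strict overlap or under purely assortative traits, although Theorem \ref{thm:upper} and Proposition \ref{prop:var} place it between $\log^2n$ and $\log^4n$. It would also be useful to treat the full ADM over several rounds, and networks with substantial clustering.

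\newpage
\begin{center}\large\textsc{Supplemental Note}\end{center}

Part A proves the variance bound for path counts. Part B proves Lemma \ref{lem:id} and Theorem \ref{thm:upper}. Part C proves the lower bounds and Theorem \ref{thm:main}. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices.

\appendix

\section{Self-Avoiding Paths}

For $s\ge0$, let
\[
f_s(\lambda)=\frac{e^{\ii s\lambda}-1}{\lambda}=\sum_{\nu\ge1}\frac{(\ii s)^\nu}{\nu!}\lambda^{\nu-1}.
\]
Note that $|f_s(\lambda)|\le s$ for all real $\lambda$.

\begin{lemma}\label{lem:saw}
Let $G$ be a random graph with independent links on a set $V$ of at most $n$ vertices. Suppose that $P=\E G$ has entries at most $L/n$. Let $G^{(k)}$ count its self-avoiding paths with $k$ links, with $G^{(0)}=I$. Fix $b,w\in[-1,1]^V$ and $s\ge0$. Put $\kappa=L(1+sL)$, and suppose that $s\kappa\le\sqrt n/2$. Then
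\[
\Phi(s)=\sum_{\nu\ge1}\frac{(\ii s)^\nu}{\nu!}\,b'G^{(\nu-1)}w
\]
satisfies
\[
\big|\E\Phi(s)-b'f_s(P)w\big|\le\frac{2s^2\kappa^3}{L^2},\qquad
\E\big|\Phi(s)-\E\Phi(s)\big|^2\le 8ns^2\Big(\frac\kappa L\Big)^4e^{3s\sqrt L}.
\]
\end{lemma}

\noindent\textbf{Proof:} Adjoin two auxiliary vertices $\alpha$ and $\omega$, with weights $p_{\alpha v}=Lb_v/n$, $p_{v\omega}=Lw_v/n$ and $p_{\alpha\omega}=0$. Then $(L/n)^2\Phi(s)$ is a sum over paths $(\alpha,v_1,\dots,v_\nu,\omega)$ with distinct $v_1,\dots,v_\nu\in V$, in which a path has coefficient $(\ii s)^\nu/\nu!$.
\medskip

\textit{Step 1: one unrestricted run.} For $W\subset V$, $x\in V\cup\{\alpha\}$, $y\in V\cup\{\omega\}$ and $0\le\sigma\le s$, define
\[
K_\sigma(x,y)=p_{xy}+\sum_{l\ge1}\frac{(\ii\sigma)^l}{l!}\sum_{v\in W^l}p_{xv_1}p_{v_1v_2}\cdots p_{v_ly}
=p_{xy}+p_{xW}\,f_\sigma(P_W)\,p_{Wy}.
\]
The vectors $p_{xW}$ and $p_{Wy}$ have norm at most $L/\sqrt n$. Since $P_W$ is symmetric, $\|f_\sigma(P_W)\|\le s$. Hence
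\begin{equation}\label{eq:run}
|K_\sigma(x,y)|\le\kappa/n .
\end{equation}

\textit{Step 2: several unrestricted runs.} Pin $N$ vertices of $V$ in a given order, with repetitions allowed. Together with $\alpha$ and $\omega$ they form $N+1$ slots. Declare $J$ of the slots open. Fill the open slots with arbitrary sequences from $W$, of lengths $l_1,\dots,l_J\ge0$. Give each filling the weight
\[
\frac{(\ii s)^{N+l_1+\dots+l_J}}{(N+l_1+\dots+l_J)!}\times\prod(\text{weights $p$ of the links in the open slots}).
\]
Let $D_1,\dots,D_J$ be $J$ of the $N+1$ spacings of $N$ independent uniform points in $[0,1]$. The Dirichlet integral gives
\[
\E\prod_{j}\frac{D_j^{l_j}}{l_j!}=\frac{N!}{(N+l_1+\dots+l_J)!}.
\]
So the total weight of all fillings is $\frac{(\ii s)^N}{N!}\E\prod_jK_{sD_j}(x_j,y_j)$, where $x_j$ and $y_j$ are the ends of the $j$th open slot. By (\ref{eq:run}), its modulus is at most
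\begin{equation}\label{eq:pin}
\frac{s^N}{N!}\Big(\frac\kappa n\Big)^J .
\end{equation}

\textit{Step 3: restoring self-avoidance.} An \textit{arrangement} $\mathcal A$ is an ordered list of $r\ge0$ vertex-disjoint oriented paths in $V$, each with at least one link. If they have $q$ links in total, they have $q+r$ vertices. Let $W$ be the set of the other vertices. Consider the self-avoiding paths $(\alpha,v_1,\dots,v_\nu,\omega)$ that traverse the $r$ paths in the given order and orientation. Let $c(\mathcal A)$ be the sum, over these, of $(\ii s)^\nu/\nu!$ times the product of the weights $p$ of the links outside $\mathcal A$.

This is a sum over fillings of $r+1$ open slots by \textit{distinct} vertices $x_1,\dots,x_l$ of $W$. We remove the constraint with the identity
\[
1\{x_1,\dots,x_l\text{ are distinct}\}=\det\big(1\{x_a=x_b\}\big)_{a,b\le l}=\sum_{\pi}\operatorname{sgn}(\pi)\prod_a1\{x_a=x_{\pi(a)}\},
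\]
where $\pi$ runs over the permutations of $\{1,\dots,l\}$. The resulting series converges absolutely. Indeed, $\sum_\pi n^{\#\text{cycles}(\pi)}=n(n+1)\cdots(n+l-1)$, so the series is dominated by a multiple of $\sum_l\binom{l+r}{r}\binom{n+l-1}{l}(sL/n)^l$, and $sL<n$.

Group the terms by the number $u$ of positions that $\pi$ moves, and pin those positions. They can be distributed among the $r+1$ slots in $\binom{u+r}{r}$ ways. There are at most $u!$ ways to permute them without fixed points. Each such permutation has at most $u/2$ cycles, so at most $n^{u/2}$ choices of the pinned vertices contribute. The remaining positions are unrestricted, and Step 2 applies with $N=q+r+u$ and $J=r+1+u$. The terms with a given $u$ thus contribute, in modulus, at most
\begin{equation}\label{eq:u}
\frac{(u+r)!}{r!}\,n^{u/2}\,\frac{s^{q+r+u}}{(q+r+u)!}\Big(\frac\kappa n\Big)^{r+1+u}
\le\frac{s^{q+r}}{(q+r)!}\Big(\frac\kappa n\Big)^{r+1}\Big(\frac{s\kappa}{\sqrt n}\Big)^u .
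\end{equation}
Here we used $(q+r+u)!/(r+u)!\ge(q+r)!/r!$. Summing over $u$ gives
\begin{equation}\label{eq:arr}
|c(\mathcal A)|\le2\,\frac{s^{q+r}}{(q+r)!}\Big(\frac\kappa n\Big)^{r+1}.
\end{equation}

\textit{Step 4: the mean.} The links of a self-avoiding path are distinct and hence independent. So $(L/n)^2\E\Phi(s)$ equals $c(\mathcal A)$ for the empty arrangement, which has $q=r=0$. Its term with $u=0$ is $K_s(\alpha,\omega)=(L/n)^2b'f_s(P)w$. There is no term with $u=1$. By (\ref{eq:u}), the terms with $u\ge2$ add up to at most $2s^2\kappa^3/n^2$. This proves the first bound.
\medskip

\textit{Step 5: the variance.} Write $G_e=p_e+(G_e-p_e)$ for each link $e$ and expand:
\[
(L/n)^2\Phi(s)=\sum_{F}c_F\prod_{e\in F}(G_e-p_e).
\]
The products are orthogonal, and the one indexed by $F$ has second moment at most $(L/n)^{|F|}$. The coefficient $c_F$ vanishes unless $F$ is a union of vertex-disjoint paths. If there are $r$ such paths, then $c_F$ is the sum of $c(\mathcal A)$ over the $r!\,2^r$ arrangements of $F$. So $|c_F|^2\le r!\,2^r\sum_{\mathcal A}|c(\mathcal A)|^2$.

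There are at most $\binom{q-1}{r-1}n^{q+r}$ arrangements with $r$ paths and $q$ links. Put $y=2s^2\kappa^2/n$, so that $y\le1/2$. By (\ref{eq:arr}),
\begin{align*}
\Big(\frac Ln\Big)^4\E|\Phi(s)-\E\Phi(s)|^2
&\le\frac{4\kappa^2}{n^2}\sum_{q\ge1}\sum_{r=1}^q\binom{q-1}{r-1}\frac{r!}{((q+r)!)^2}\,(s^2L)^qy^r\\
&\le\frac{4\kappa^2y}{n^2}\sum_{q\ge1}\frac{(s^2L)^q(1+y)^{q-1}}{(q!)^2}
\le\frac{8s^2\kappa^4}{n^3}\,e^{3s\sqrt L}.
\end{align*}
The second inequality uses $(q+r)!\ge q!\,r!$. The last uses $\sum_qx^{2q}/(q!)^2\le e^{2x}$. $\blacksquare$

\section{Proofs for the Upper Bound}

In this part, $\ell$ denotes a quantity of the form $C(L\log n)^C$, where $C$ depends only on $M$ and $t_1$ and may change from line to line. The shock $U_i$ matters only when $Z_i=0$. We may therefore replace it by a variable that is independent of $Z_i$ and has the law of $U_i$ given $Z_i=0$. This changes neither the data nor the estimands.
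\medskip

\noindent\textbf{Proof of Lemma \ref{lem:id}:} (i) If $t_1=1$, then $Y^*_{ij}=Y_i$ whenever $G_{ij}=0$. In the second case, the terms that $\mathsf C$ omits are nonnegative.

(ii) The difference $Y_{ij}^*-Y_i$ vanishes unless $Z_i=Z_j=0$. The variable $(1-Z_i)G_{ij}Y^*_{ij}$ is independent of $Z_j$, and it equals $(1-Z_i)G_{ij}Y_i$ when $Z_j=1$. Hence
\[
\E[(1-Z_j)(1-Z_i)G_{ij}Y_{ij}^*]=\phi_j\,\E[Z_j(1-Z_i)G_{ij}Y_i].
\]
Sum over $i\ne j$ and subtract $\E B$. $\blacksquare$
\medskip

Call $X_v$ a \textit{local statistic at $v$} if $|X_v|\le\deg_v$, and $X_v$ is determined by the subgraph induced on the people within distance $R=t_1+1$ of $v$ and by their variables $(Z_k,U_k)$. Influence travels one link per date. So $Z_v\sum_i(1-Z_i)G_{vi}Y_i$ and $(1-Z_v)\sum_i(1-Z_i)G_{vi}Y_i$ are local, and so is $\sum_iG_{vi}(Y^*_{iv}-Y_i)$.

\begin{lemma}\label{lem:local}
If the $X_v$ are local statistics and $x\in\mathbf R^n$ is fixed, then
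\[
\Var\Big(\sum_vx_vX_v\Big)\le CL^C\|x\|^2.
\]
The same bound holds conditionally on $Z$, with $x$ allowed to depend on $Z$.
\end{lemma}

\noindent\textbf{Proof:} Apply the Efron--Stein inequality to the independent blocks $(Z_k,U_k,(G_{kl})_{l<k})$. Redraw block $k$, and let $N_r(v)$ be the ball of radius $r$ around $v$ in the union of the old and new networks. The statistic $X_v$ changes only if $k\in N_R(v)$, and then by at most twice the degree of $v$ in the union. By Cauchy--Schwarz, the squared change of the sum is at most
\[
4\sum_vx_v^2\,1\{k\in N_R(v)\}\,|N_{2R+1}(v)|^3 .
\]
This bound is increasing in the network. The union is stochastically dominated by an Erd\H os--R\'enyi graph with link probability $2L/n$. Taking expectations in that graph and summing over $k$ gives at most $4\|x\|^2\E|N_{2R+1}(1)|^4$. Comparison with a branching process with Binomial$(n,2L/n)$ offspring bounds the last expectation by $CL^{4(2R+1)}$. The argument is unchanged when $Z$ is held fixed. $\blacksquare$

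\begin{lemma}\label{lem:range}
There is a nonrandom $h\in[0,1]^n$ with the following property. Let $m_v=\sum_ip_{vi}(1-g_i)h_i$ and $m_S=(m_v)_{v\in S}$. Then for every $x\in\mathbf R^S$ that is a function of $Z$,
\[
\E|x'(b-m_S)|\le\ell\,(\E\|x\|^2)^{1/2}.
\]
\end{lemma}

\noindent\textbf{Proof:} Modify the system by setting $Z_i=0$ and giving $i$ one extra neighbor who is an initial switcher. Let $H_i(Z)$ be the probability, given $Z$, that $i$ then switches by date $t_1$. Put $h_i=\E H_i(Z)$.

Let $v\in S$ and $i\notin S$. By (\ref{eq:rule}), the network with $G_{vi}=1$ produces the same outcome for $i$ as the network with $G_{vi}=0$ and the extra neighbor. Conditioning on $G_{vi}=0$ changes a probability by at most $L/n$. Therefore
\[
\Big|\E[b_v\mid Z]-\sum_ip_{vi}(1-Z_i)H_i(Z)\Big|\le L^2/n .
\]
Changing one $Z_k$ changes $H_i(Z)$ by at most the probability that $k$ is within distance $t_1$ of $i$, which is at most $t_1L^{t_1}/n$. So $\Var H_i(Z)\le\ell/n$ by the Efron--Stein inequality. It follows that
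\[
\sum_ip_{vi}(1-Z_i)H_i(Z)-m_v=\sum_ip_{vi}(1-Z_i)(H_i(Z)-h_i)+\sum_ip_{vi}(g_i-Z_i)h_i
\]
has second moment at most $\ell/n$. Summing over $v$ gives $\E\|\E[b\mid Z]-m_S\|^2\le\ell$. Lemma \ref{lem:local} gives $\Var(x'b\mid Z)\le\ell\|x\|^2$. The result follows by Cauchy--Schwarz. $\blacksquare$
\medskip

\noindent\textbf{Proof of Theorem \ref{thm:upper}:} We start with two consequences of Assumption \ref{as:deg}. First,
\begin{equation}\label{eq:phi}
\E\|\phi\|^2=\sum_j\frac{(1-g_j)^2}{g_j}\le Mn .
\end{equation}
Second, for any fixed $u\in[0,1]^n$,
\begin{equation}\label{eq:bal}
\E\sum_v\Big(\sum_ip_{vi}u_i\Big(1-\frac{Z_i}{g_i}\Big)\Big)^2\le ML^2 .
\end{equation}

Let $x=\sinc(\tau P_S)\phi$, so that $\|x\|\le\|\phi\|$. Since $\psi(P_S)P_S\phi=\phi-x$, Lemma \ref{lem:id}(ii) gives
\[
n(\hat{\mathsf C}-\mathsf C)=T_1+T_2-x'b+(\phi'b-\E\phi'b)-(B-\E B),
\]
where
\[
T_1=\hat\Psi-b'\psi(P_S)w,\qquad T_2=b'\psi(P_S)(w-P_S\phi).
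\]
We bound the five terms in turn.
\medskip

\textit{The term $T_1$.} The members of $S$ all switch at date 0, so the links inside $S$ affect nobody's behavior. Hence, given $Z$, these links are independent of $(b,w)$. Condition on $(Z,b,w)$, and define $\Phi(s)$ as in Lemma \ref{lem:saw} with $V=S$. Integrating term by term gives
\[
\hat\Psi=-\frac1\tau\int_0^\tau\operatorname{Re}\Phi(s)\,ds,\qquad
\psi(\lambda)=-\frac1\tau\int_0^\tau\operatorname{Re}f_s(\lambda)\,ds .
\]
For $L\le n^{1/4}$ and large $n$, we have $s\kappa\le\sqrt n/2$ for all $s\le\tau$. The entries of $b$ and $w$ are at most $\Delta=\max_j\deg_j$, and $\E\Delta^2\le C(L+\log n)^2$ by the Chernoff bound. Apply Lemma \ref{lem:saw} after dividing $b$ and $w$ by their largest entry. Since $e^{3\tau\sqrt L}=n^{3/4}$, we obtain $\E|T_1|\le\ell\,n^{7/8}$.
\medskip

\textit{The term $T_2$.} We have $\|\psi(P_S)\|\le\tau$ and $|\psi(\lambda)|\le\tau^2|\lambda|$. The second bound shows that the Frobenius norm of $\psi(P_S)$ is at most $\tau^2L$. Given $Z$, the coordinates of $w$ are independent and have variances at most $L$. So
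\[
\E\big\|\psi(P_S)(w-\E[w\mid Z])\big\|^2\le\tau^4L^3 .
\]
Next, the $v$th coordinate of $\E[w\mid Z]-P_S\phi$ is $\sum_ip_{vi}(1-Z_i/g_i)$. By (\ref{eq:bal}), this vector has expected squared norm at most $ML^2$. Since $\E\|b\|^2\le n(L^2+L)$, we obtain $\E|T_2|\le\ell\sqrt n$.
\medskip

\textit{The term $x'b$.} Let $h$ and $m$ be as in Lemma \ref{lem:range}, and put $\eta=(\phi_jh_j)_{j\in S}$. The $v$th coordinate of $m_S-P_S\eta$ is
\[
\sum_ip_{vi}(1-g_i)h_i\Big(1-\frac{Z_i}{g_i}\Big).
\]
By Lemma \ref{lem:range}, (\ref{eq:phi}) and (\ref{eq:bal}), we have $\E|x'(b-P_S\eta)|\le\ell\sqrt n$. Moreover,
\[
|x'P_S\eta|=\tau^{-1}|\phi'\sin(\tau P_S)\eta|\le\|\phi\|^2/\tau .
\]
Hence $\E|x'b|\le Mn/\tau+\ell\sqrt n$.
\medskip

\textit{The last two terms.} Write $\phi'b=\sum_vZ_v\,\frac{1-g_v}{g_v}\,m_v+\phi'(b-m_S)$. The first sum has independent terms, and its variance is at most $ML^2n$. The second term has expected absolute value at most $\ell\sqrt n$, by Lemma \ref{lem:range} and (\ref{eq:phi}). So $\E|\phi'b-\E\phi'b|\le\ell\sqrt n$. Finally, $\E|B-\E B|\le\ell\sqrt n$ by Lemma \ref{lem:local}.

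Adding the five bounds gives $\E|\hat{\mathsf C}-\mathsf C|\le M/\tau+\ell\,n^{-1/8}$. $\blacksquare$

\section{Proofs for the Lower Bound}

We use three published results.
\begin{itemize}
\item[(F1)] (Lei and Rinaldo, 2015, Theorem 5.2.) Suppose that $G$ has independent links with probabilities at most $L/n$, and $L\ge\log n$. Then $\|G-\E G\|\le C_0\sqrt L$ with probability at least $1-1/n$, for an absolute constant $C_0$.
\item[(F2)] (Bakry, Gentil and Ledoux, 2014, Sections 4.8, 5.4 and 5.7.) Suppose that $\xi$ has density $e^{-\mathcal V}$ with $\nabla^2\mathcal V\succeq I/4$. Then $\Var F(\xi)\le4\E\|\nabla F(\xi)\|^2$ for smooth $F$. If $F$ is Lipschitz with constant $\beta$, then $\E\exp(F(\xi)-\E F(\xi))\le\exp(2\beta^2)$.
\item[(F3)] (The Bernstein and Markov inequalities; Borwein and Erd\'elyi, 1995, Section 5.1.) A polynomial $q$ of degree at most $m$ satisfies
\[
|q'(0)|\le\frac m{\lambda_*}\max_{[-\lambda_*,\lambda_*]}|q|\qquad\text{and}\qquad |q'(0)|\le\frac{2m^2}{\lambda_*}\max_{[0,\lambda_*]}|q|.
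\]
\end{itemize}
Put $C_1=C_0+1$.

\begin{lemma}\label{lem:prior}
There are absolute constants $\delta,c_1>0$ with the following property. Suppose that
\[
\log n\le L\le\sqrt n,\qquad K\le4\log n,\qquad \max_l|\lambda_l|\le\lambda_*\le\frac{\delta}{\max\{\sqrt L,\log n\}} .
\]
Suppose that $\|a\|^2\le1/8$, $\|\gamma\|^2\le1/8$, $\theta>0$, $m\ge1$, and
\begin{equation}\label{eq:match}
\sum_la_l\gamma_l\lambda_l^k=\theta\,1\{k=1\}\ \text{ for }k=0,\dots,m,\qquad (C_1\lambda_*\sqrt L)^m\sqrt n\to0 .
\end{equation}
Then for large $n$ there is a prior on $(\xi,\zeta)$ such that:

(a) on its support, Models 0 and 1 belong to $\mathcal M_n(L)$, all $p_{ij}$ with $i\ne j$ lie in $[L/(20n),L/n]$, and $\max_i\|\xi_i\|^2=O(\log n)$;

(b) on its support, $\mathsf C\ge c_1L\theta$ in Model 1;

(c) the total variation distance between the laws of $(G,Z,Y)$ under the two models tends to zero.
\end{lemma}

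\noindent\textbf{Proof:} Let $\xi$ be the $n\times K$ matrix with rows $\xi_i'$ and columns $\xi^{(l)}$. Recall that $\tilde G=G-\frac L{3n}\one\one'$, and let $\mathcal G$ be the set of graphs with $\|\tilde G\|\le C_1\sqrt L$. Take $\delta\le1/(2C_1)$, so that $\|\lambda_l\tilde G\|\le1/2$ on $\mathcal G$. The case $k=1$ of (\ref{eq:match}) gives $\theta\le\lambda_*$, and hence $\theta\sqrt L\le1$.
\medskip

\textit{Step 1: an auxiliary joint law.} Let $|G|$ be the number of links. Define a law $\mathbf Q$ for $(\xi,z,G)$ with density proportional to
\begin{equation}\label{eq:Q}
1\{G\in\mathcal G\}\Big(\frac L{3n}\Big)^{|G|}\exp\Big(z'\xi\gamma-\frac12\sum_l\xi^{(l)\prime}(I-\lambda_l\tilde G)\xi^{(l)}\Big).
\end{equation}
Note that $\frac12\sum_l\lambda_l\xi^{(l)\prime}G\xi^{(l)}=\sum_{i<j}G_{ij}\xi_i'\Lambda\xi_j$. We read off three conditional laws.

Given $\xi$, the pair $(z,G)$ follows (\ref{eq:latent}), except that $G$ is conditioned to lie in $\mathcal G$.

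Given $(z,G)$, the columns of $\xi$ are independent, with
\begin{equation}\label{eq:gauss}
\xi^{(l)}\sim N\big(\gamma_l(I-\lambda_l\tilde G)^{-1}z,\ (I-\lambda_l\tilde G)^{-1}\big).
\end{equation}

Given $G$ alone, $\xi$ has a density proportional to $e^{-\mathcal V}$, where
\[
\mathcal V(\xi)=\frac12\sum_l\xi^{(l)\prime}(I-\lambda_l\tilde G)\xi^{(l)}-\sum_i\log\cosh(\gamma'\xi_i).
\]
This function is even, and its Hessian is at least $(\frac12-\frac18)I$. So (F2) applies, and odd functions of $\xi$ have mean zero.
\medskip

\textit{Step 2: the traits are well behaved.} We claim that for an absolute constant $C_2$, the following hold with $\mathbf Q$-probability tending to one:
\begin{equation}\label{eq:good}
\begin{gathered}
\max_i\|\xi_i\|^2\le C_2\log n,\qquad \|\xi\|^2\le C_2n,\\
\Big|\sum_i\tanh(\gamma'\xi_i)\Big|\le n^{2/3},\qquad\frac1n\sum_i\frac1{g_i}\le4 .
\end{gathered}
\end{equation}
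We argue conditionally on $G$. By (F2), a linear functional of $\xi$ with unit norm exceeds $t$ with probability at most $e^{-t^2/8}$. The first two bounds follow by union bounds over nets of the unit spheres in $\mathbf R^K$ and $\mathbf R^n$. For the third, the sum is odd and has Lipschitz constant at most $\sqrt n$.

For the fourth, $1/g_i=1+e^{-2\gamma'\xi_i}$ has mean at most $1+e^{8\|\gamma\|^2}\le1+e<4$. The Poincar\'e inequality in (F2) bounds the variance of the average by
\[
\frac{16\|\gamma\|^2}{n^2}\sum_i\E e^{-4\gamma'\xi_i}=O(1/n).
\]
This proves the claim.

Let $\zeta\sim N(0,1/\log^2n)$, independently of everything else. Our prior is the $\mathbf Q$-marginal of $\xi$ times the law of $\zeta$, conditioned on (\ref{eq:good}) and on $|\zeta|\le1$.
\medskip

\textit{Step 3: the conditioning on $\mathcal G$ is negligible.} Fix $\xi$ satisfying (\ref{eq:good}), and put $x_{ij}=\xi_i'\Lambda\xi_j$. Then $|x_{ij}|\le C_2\delta\le1$ for small $\delta$. So the link odds lie between $L/(3en)$ and $eL/(3n)$, which gives (a).

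Write $p_{ij}=\frac L{3n}(1+x_{ij}+r_{ij})$. Then $|r_{ij}|\le x_{ij}^2+3L/n$ for $i\ne j$, and $|r_{ii}|\le2$. The matrix $(x_{ij})$ has norm at most $C_2\lambda_*n$. Also,
\[
\sum_jx_{ij}^2=\|\xi\Lambda\xi_i\|^2\le C_2^2\lambda_*^2\,n\log n .
\]
The norm of the symmetric matrix $(r_{ij})$ is at most its largest absolute row sum. Therefore
\begin{equation}\label{eq:P}
\Big\|P-\frac L{3n}\one\one'\Big\|\le C_2L\lambda_*+C_2^2L\lambda_*^2\log n+2\le(C_2\delta+C_2^2\delta^2)\sqrt L+2\le\sqrt L
\end{equation}
for small $\delta$ and large $n$. By (F1), a network drawn from (\ref{eq:latent}) lies in $\mathcal G$ with probability at least $1-1/n$. Together with Step 2, this shows that the law of $(\xi,\zeta,z,G)$ generated by our prior and (\ref{eq:latent}) is within $o(1)$ in total variation of its law under $\mathbf Q$, with $\zeta$ Gaussian and independent.
\medskip

\textit{Step 4: the two models are indistinguishable.} By Step 3 we may work under $\mathbf Q$. The data are a function of $(G,z,V)$, and $(G,z)$ has the same law in both models. By (\ref{eq:gauss}), given $(G,z)$, the vector $V$ is Gaussian in both models, with the same covariance
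\[
\Sigma=I+\frac{\one\one'}{\log^2n}+\sum_la_l^2(I-\lambda_l\tilde G)^{-1}.
\]
Its mean is $\mu$ in Model 0 and $-\mu+2\theta Gz$ in Model 1, where
\[
\mu=\sum_la_l\gamma_l(I-\lambda_l\tilde G)^{-1}z=\sum_{k\ge0}\Big(\sum_la_l\gamma_l\lambda_l^k\Big)\tilde G^kz=\theta\tilde Gz+\varrho .
\]
By (\ref{eq:match}), the remainder satisfies $\|\varrho\|\le(C_1\lambda_*\sqrt L)^m\sqrt n\to0$. With $\bar z=\one'z/n$, the difference between the two means is
\[
D=\tfrac23\theta L\bar z\,\one-2\varrho .
\]
Since $\Sigma\succeq I$ and $\one'\Sigma^{-1}\one\le\log^2n$,
\[
\|\Sigma^{-1/2}D\|\le\theta L|\bar z|\log n+2\|\varrho\| .
\]
Given $\xi$, the $z_i$ are independent with means $\tanh(\gamma'\xi_i)$. So (\ref{eq:good}) gives $|\bar z|\le2n^{-1/3}$ with probability tending to one. Also, $\theta L\le\sqrt L\le n^{1/4}$. Hence $\|\Sigma^{-1/2}D\|\to0$ in probability. This quantity bounds the total variation distance between the two conditional laws of $V$, which proves (c).
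\medskip

\textit{Step 5: diffusion in Model 1.} Fix $(\xi,\zeta)$ in the support of the prior, and put $\mathbf t=(\tanh(\gamma'\xi_j))_{j\le n}$. By (\ref{eq:good}) and (\ref{eq:P}),
\[
\|P\mathbf t\|\le\sqrt{Ln}+Ln^{1/6}\le2\sqrt{Ln}.
\]
Since $\theta\sqrt L\le1$ and $\|\xi\|^2\le C_2n$, there is an absolute constant $C_3$ such that
\[
\sum_i\big[(a'\xi_i)^2+(\gamma'\xi_i)^2+\theta^2(P\mathbf t)_i^2\big]\le C_3n .
\]
So the bracket is at most $2C_3$ on a set $\mathcal I$ of at least $n/2$ people.

Take distinct $i,j\in\mathcal I$. The event $\{Z_i=Z_j=0,\ G_{ij}=1\}$ has probability at least a constant times $L/n$. Given this event, the index
\[
\zeta-a'\xi_i+2\theta\sum_kG_{ik}z_k
\]
has a bounded mean and a variance of at most $4\theta^2L\le4$. It therefore lies in a fixed bounded interval with probability at least $1/2$. Setting $Z_j$ to one raises the index by $4\theta$. Since $\varepsilon_i$ is standard normal, this raises the probability that $i$ switches by at least a constant times $\theta$. Hence $\E[G_{ij}(Y^*_{ij}-Y_i)]$ is at least a constant times $L\theta/n$. All the other terms of $\mathsf C$ are nonnegative. Summing over $i,j\in\mathcal I$ proves (b). $\blacksquare$
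\medskip

\noindent\textbf{Proof of Theorem \ref{thm:lower}:} Take $m=\lceil2\log n\rceil$ and $\lambda_*=\delta/\max\{\sqrt L,\log n\}$. Give the polynomials of degree at most $m$ the supremum norm on $[-\lambda_*,\lambda_*]$. The unit ball of the dual space is the convex hull of the point evaluations and their negatives. By (F3) and Carath\'eodory's theorem, there are $K\le m+2$ points $\lambda_l\in[-\lambda_*,\lambda_*]$ and weights $\omega_l$ such that
\[
q'(0)=\sum_l\omega_l\,q(\lambda_l)\ \text{ for all such }q,\qquad\sum_l|\omega_l|\le m/\lambda_* .
\]
Put
\[
\theta=\frac{\lambda_*}{8m},\qquad\gamma_l=\sqrt{\theta|\omega_l|},\qquad a_l=\operatorname{sgn}(\omega_l)\gamma_l .
\]
Then $\|a\|^2\le1/8$ and $\|\gamma\|^2\le1/8$. Taking $q(\lambda)=\lambda^k$ gives the first part of (\ref{eq:match}). The second part holds because $2^{-m}\sqrt n\to0$. Lemma \ref{lem:prior} now applies, and $L\theta$ is of order $\min\{\sqrt L/\log n,\,L/\log^2n\}$. $\blacksquare$
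\medskip

\noindent\textbf{Proof of Proposition \ref{prop:var}:} We change the choices in the preceding proof.

(a) Take $m=\lceil2/\epsilon\rceil$ and $\lambda_*=1/L$. Then $(C_1\lambda_*\sqrt L)^m\sqrt n=O(n^{-1/2})$ and $L\theta=1/(8m)$.

(b) Divide both $\gamma$ and $\theta$ by $\sqrt{\log n}$. Then (\ref{eq:match}) still holds, and $\max_i|\gamma'\xi_i|$ is bounded by Lemma \ref{lem:prior}(a). Now $L\theta$ is of order $\sqrt L/\log^{3/2}n$.

(c) Use the interval $[0,\lambda_*]$ and the second inequality in (F3), with $\theta=\lambda_*/(16m^2)$. Now $L\theta$ is of order $\sqrt L/\log^2n$. $\blacksquare$
\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}:} Theorem \ref{thm:upper} gives the ``if'' part of (i). It also gives the upper bound in (ii), once $\delta_0\le1/4$ is small enough that $(L\log n)^Cn^{-1/8}=o(1/\log n)$ for $L\le n^{\delta_0}$.

For the lower bounds, let $\Delta_n$ be the bound in Theorem \ref{thm:lower}(ii). Any estimator $\tilde{\mathsf C}$ defines a test that rejects $\Pi_0$ when $\tilde{\mathsf C}>\Delta_n/2$. By Theorem \ref{thm:lower}(iii), the two error probabilities of this test add up to at least $1-o(1)$. Hence $\mathcal R_n(L)\ge(1/4-o(1))\Delta_n$ whenever $\log n\le L\le\sqrt n$. This proves the lower bound in (ii).

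Finally, suppose that $L_n\ge\epsilon\log^2n$ along a subsequence, for some $\epsilon\in(0,1)$. The classes $\mathcal M_n(L)$ increase with $L$. So along that subsequence $\mathcal R_n(L_n)\ge\mathcal R_n(\epsilon\log^2n)$, which is bounded away from zero. $\blacksquare$

\begin{thebibliography}{99}\small
\bibitem{AMS} Aral, S., L. Muchnik and A. Sundararajan (2009). Distinguishing influence-based contagion from homophily-driven diffusion in dynamic networks. \textit{Proceedings of the National Academy of Sciences} 106.
\bibitem{Au} Auerbach, E. (2022). Identification and estimation of a partially linear regression model using network data. \textit{Econometrica} 90.
\bibitem{BGL} Bakry, D., I. Gentil and M. Ledoux (2014). \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\bibitem{BE} Borwein, P. and T. Erd\'elyi (1995). \textit{Polynomials and Polynomial Inequalities}. Springer.
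\bibitem{CL} Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \textit{Annals of Statistics} 39.
\bibitem{Cl} Clark, D. A. (2026). Sensitivity bounds and conservative inference for contagion under latent homophily. arXiv:2606.18197.
\bibitem{ET} Egami, N. and E. J. Tchetgen Tchetgen (2024). Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. \textit{Journal of the Royal Statistical Society B} 86.
\bibitem{HL} Hayes, A. and K. Levin (2026). Estimating peer effects in noisy, low-rank networks via network smoothing. arXiv:2605.03204.
\bibitem{HS} He, X. and K. Song (2018). Measuring diffusion over a large network. arXiv:1812.04195.
\bibitem{Ho} Hoff, P. D. (2008). Modeling homophily and stochastic equivalence in symmetric relational data. \textit{Advances in Neural Information Processing Systems} 20.
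\bibitem{HoS} Hopkins, S. B. and D. Steurer (2017). Efficient Bayesian estimation from few samples: community detection and related problems. \textit{Proceedings of FOCS}.
\bibitem{HLW} Hu, Y., S. Li and S. Wager (2022). Average direct and indirect causal effects under interference. \textit{Biometrika} 109.
\bibitem{Jo} Jochmans, K. (2023). Peer effects and endogenous social interactions. \textit{Journal of Econometrics} 235.
\bibitem{JM} Johnsson, I. and H. R. Moon (2021). Estimation of peer effects in endogenous social networks: control function approach. \textit{Review of Economics and Statistics} 103.
\bibitem{KV} Kong, W. and G. Valiant (2018). Estimating learnability in the sublinear data regime. \textit{Advances in Neural Information Processing Systems} 31.
\bibitem{LR} Lei, J. and A. Rinaldo (2015). Consistency of spectral clustering in stochastic block models. \textit{Annals of Statistics} 43.
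\bibitem{LNS} Lepski, O., A. Nemirovski and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \textit{Probability Theory and Related Fields} 113.
\bibitem{Ma} Manski, C. F. (1993). Identification of endogenous social effects: the reflection problem. \textit{Review of Economic Studies} 60.
\bibitem{Mas} Massouli\'e, L. (2014). Community detection thresholds and the weak Ramanujan property. \textit{Proceedings of STOC}.
\bibitem{MS} McFowland III, E. and C. R. Shalizi (2023). Estimating causal peer influence in homophilous social networks by inferring latent locations. \textit{Journal of the American Statistical Association} 118.
\bibitem{MNS} Mossel, E., J. Neeman and A. Sly (2018). A proof of the block model threshold conjecture. \textit{Combinatorica} 38.
\bibitem{ST} Shalizi, C. R. and A. C. Thomas (2011). Homophily and contagion are generically confounded in observational social network studies. \textit{Sociological Methods and Research} 40.
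\bibitem{VG} Ver Steeg, G. and A. Galstyan (2013). Statistical tests for contagion in observational social network studies. \textit{Proceedings of AISTATS}.
\end{thebibliography}

\end{document}
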